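\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\SL{{\rm SL}}
\newcommand\GL{{\rm GL}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\db{{\bar{\partial}}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}

\begin{document}
\title[SKT structures from hyperbolic manifolds]{Strong K\"ahler with torsion structures from hyperbolic manifolds and the failure of K\"ahler rigidity}
\author{Claude}
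\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the restrictions which harmonic maps impose on the topology of compact K\"ahler manifolds do not extend to strong K\"ahler with torsion (SKT) manifolds, nor to generalized K\"ahler manifolds. We construct such structures on torus bundles with a section over $M\times S^1$, where $M$ is a closed real hyperbolic manifold of dimension $3$ or $7$, or a compact quotient of $\SL(m,\C)/\SU(m)$. The construction starts from a convex cone, and we determine all the irreducible symmetric cones for which it gives an SKT manifold. As applications, $\pi_1(N)\times\Z$ is the fundamental group of a compact SKT manifold for infinitely many closed hyperbolic $3$-manifolds $N$, and every homology class of degree three of any space comes from a compact SKT manifold. On the torus bundles the rescaled pluriclosed flow collapses to $M\times S^1$.
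\end{abstract}
\maketitle

\section{Introduction}

Let $(X,J,g)$ be a Hermitian manifold of complex dimension $n$ with fundamental form $F$. The torsion of its Bismut connection is, up to sign, the $3$-form $JdF$. The structure is \emph{strong K\"ahler with torsion} (\emph{SKT}), or \emph{pluriclosed}, when this form is closed, that is, when $\partial\db F=0$. A \emph{generalized K\"ahler} structure is a pair of SKT structures with the same metric and opposite torsion forms~\cite{GHR,AG}.

A basic problem is to decide which compact manifolds carry SKT structures, and how far their topology can be from that of K\"ahler manifolds. Every compact complex surface is SKT~\cite{Ga}. In higher dimensions there are nilmanifolds~\cite{FPS}, torus bundles and twists~\cite{GGP,Sw}, blow-ups and resolutions~\cite{FT}, compact Lie groups, and some Oeljeklaus--Toma manifolds~\cite{OT,Ot}. Fern\'andez, Fino, Ugarte and Villacampa~\cite{FFUV} obtained SKT structures from manifolds of odd dimension, by means of circle bundles, Riemannian cones and evolution equations. Roughly speaking, all these examples differ from K\"ahler manifolds only by compact or solvable pieces.

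The deepest restrictions on the topology of K\"ahler manifolds concern instead the semisimple quotients of the fundamental group. A map from a compact K\"ahler manifold to a closed real hyperbolic manifold is zero on homology of degree at least three~\cite{Sa}. A map to a compact locally symmetric space of non-compact type which is not Hermitian is never surjective on homology~\cite{CT}. The monodromy group of a rigid reductive representation is of Hodge type~\cite{Si}. Jost and Yau~\cite{JY} extended the harmonic map method to \emph{astheno-K\"ahler} metrics, defined by $\partial\db F^{n-2}=0$. In particular the first restriction holds for all compact complex surfaces and all compact SKT threefolds. It is then natural to ask whether this rigidity belongs to SKT geometry in every dimension. We prove that it does not: all three restrictions fail, even for generalized K\"ahler manifolds.

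In Section~\ref{sec:cones} we consider complex structures on torus bundles over compact quotients of convex cones, and we find a necessary and sufficient condition for the existence of an SKT metric (Proposition~\ref{criterion}).

In Section~\ref{sec:cubic} we satisfy this condition by using a cubic number field and an algebra with involution. This gives the main result (Theorem~\ref{main}): there are compact generalized K\"ahler manifolds which are torus bundles with a section over $M\times S^1$, where $M$ is a closed hyperbolic manifold of dimension $3$ or $7$, or a compact quotient of $\SL(m,\C)/\SU(m)$ for any $m\geq2$. For instance, the Weeks manifold is a retract of a compact SKT manifold of complex dimension $8$.

In Section~\ref{sec:class} we prove that this list is complete. Among the irreducible symmetric cones of rank at least two, only the cones of complex Hermitian matrices and the Lorentz cone in $\R^8$ give SKT manifolds (Theorem~\ref{class}). The second case is due to triality.

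The topological consequences are in Section~\ref{sec:groups}. Besides the failure of the restrictions above (Corollary~\ref{nonrigid}), we show that $\pi_1(N)\times\Z$ is the fundamental group of a compact SKT manifold for infinitely many closed hyperbolic $3$-manifolds $N$ (Theorem~\ref{product}). In the last section we solve the pluriclosed flow starting from the metrics of Theorem~\ref{main}.

The closest earlier examples are the Inoue surfaces $S_M$~\cite{In}, with the metric of Tricerri~\cite{Tr} and the generalized K\"ahler structure of~\cite{AG}, and the SKT Oeljeklaus--Toma manifolds~\cite{Ot}. They correspond to a half-line and to an orthant, and their fundamental groups are solvable. We take from them the idea of a fibre metric which depends linearly on the base. For quaternions and octonions, the rational structures that we use are the twisted compositions of Springer (see~\cite[\S 36]{KMRT}). As far as we know, they have not been used before in Hermitian geometry.

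\section{SKT structures arising from convex cones}\label{sec:cones}

Let $U$ be a real vector space and let $\Omega\subset U$ be an open convex cone containing no line. We recall that its characteristic function $\varphi\colon\Omega\to\R^+$ is smooth, that the Hessian of $\log\varphi$ is positive definite, and that
\begin{equation}\label{char}
\varphi(\gamma y)=|\det\gamma|^{-1}\varphi(y)
\end{equation}
for every $\gamma\in\GL(U)$ preserving $\Omega$ (see~\cite[Chapter I]{FK}).

Let $W$ be a complex vector space and let $\Lambda$ be a lattice in the real vector space $U\oplus W$. Suppose that a group $\Pi\subset\GL(U)\times\GL_\C(W)$ preserves $\Omega$ and $\Lambda$, and acts on $\Omega$ freely and properly discontinuously, with compact quotient $B$. Then $\Lambda\rtimes\Pi$ acts holomorphically on
$$
\mathcal D=(U+i\Omega)\times W
$$
by $(z,w)\mapsto(\gamma z+u,\gamma w+v)$, where $(u,v)\in\Lambda$ and $\gamma\in\Pi$.

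\begin{definition}
We call $X=\mathcal D/(\Lambda\rtimes\Pi)$ a \emph{tube quotient} over $\Omega$.
\end{definition}

We will always write $y={\rm Im}\,z$. Since $\mathcal D/\Lambda=\Omega\times (U\oplus W)/\Lambda$, the space $X$ is a compact complex manifold. The map $y\colon X\to B$ is a torus bundle, and $y\mapsto(iy,0)$ is a section.

\begin{proposition}\label{criterion}
A tube quotient $X$ admits an SKT metric if and only if there is an affine map $y\mapsto h_y$ from $U$ to the Hermitian forms on $W$ such that $h_y$ is positive definite for $y\in\Omega$ and
\begin{equation}\label{equiv}
h_{\gamma y}(\gamma w,\gamma w)=h_y(w,w),\qquad \gamma\in\Pi.
\end{equation}
In this case $X$ admits a generalized K\"ahler structure.
\end{proposition}

\begin{proof}
Given $h$, choose linear coordinates $w^a$ on $W$ and put
\begin{equation}\label{forms}
F_\Omega=i\partial\db\log\varphi(y),\qquad
F_W=i\sum h_{a\bar b}(y)\,dw^a\wedge d\bar w^b .
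\end{equation}
By~\eqref{char} and~\eqref{equiv} both forms descend to $X$, and $F=F_\Omega+F_W$ is positive. The form $F_\Omega$ is closed. The coefficients of $F_W$ are affine functions of ${\rm Im}\,z$, hence pluriharmonic. Thus $\partial\db F=0$.

Let $J_+$ be the complex structure of $X$, and let $J_-$ be obtained by reversing the complex structure of $W$. Then $J_-$ is integrable and compatible with the same metric, and the two fundamental forms are $F_\pm=F_\Omega\pm F_W$. Each term of $dF_W$ is the product of a $1$-form on $U+i\Omega$ and a $(1,1)$-form on $W$. So $J_+dF_W=J_-dF_W$, and therefore $J_+dF_+=-J_-dF_-$.

Conversely, let $F$ be the fundamental form of an SKT metric, lifted to $\mathcal D$. The compact torus $(U\oplus W)/\Lambda$ acts holomorphically on $\mathcal D/\Lambda$, and this action is normalized by $\Pi$. After averaging over it, $F$ is still positive, $\partial\db$-closed and $\Pi$-invariant, and its coefficients depend only on $y$. Let $h_y$ be the restriction of the metric to $W$. All derivatives in the $w$ variables vanish, so the coefficient of $dz^j\wedge d\bar z^l\wedge dw^a\wedge d\bar w^b$ in $\partial\db F$ is a nonzero multiple of $\partial^2h_{a\bar b}/\partial y^j\partial y^l$. Hence $h$ is affine.
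\end{proof}

The following observation says that a symmetry of $h$ can stretch $W$ only half as fast as it stretches $U$. We will use it twice.

\begin{lemma}\label{half}
Let $y\mapsto h_y$ be a linear map from $U$ to the Hermitian forms on $W$, positive definite on $\Omega$. Suppose that $Z\in\mathfrak{gl}(U)\oplus\mathfrak{gl}_\C(W)$ generates a one-parameter group satisfying~\eqref{equiv}. If $p$ is a real eigenvalue of $Z$ on $W$, then $-2p$ is an eigenvalue of $Z$ on $U$.
\end{lemma}

\begin{proof}
Let $Zw=pw$ with $w\neq0$. The linear form $\ell(y)=h_y(w,w)$ is nonzero, and~\eqref{equiv} gives $\ell(e^{sZ}y)=e^{-2ps}\ell(y)$.
\end{proof}

\section{SKT structures arising from cubic fields}\label{sec:cubic}

Let $A$ be one of the following algebras over $\Q$, with involution $x\mapsto x^*$ and trace $\tau$:
\begin{enumerate}
\item[(a)] the $m\times m$ matrices, $m\geq2$, with the transposition and the usual trace;
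\item[(b)] a definite quaternion algebra, with the conjugation and the real part;
\item[(c)] the definite octonion algebra, with the conjugation and the real part.
\end{enumerate}
Its dimension $k$ is $m^2$, $4$ or $8$ respectively. The trilinear form
$$
c(x_1,x_2,x_3)=\tau\big((x_1x_2)x_3\big)
$$
is invariant under cyclic permutations, and $c(x_1^*,x_3^*,x_2^*)=c(x_1,x_2,x_3)$. We let the symmetric group $S_3$ act on $A^3$ as follows. A permutation $\pi$ sends the $j$-th summand to the $\pi(j)$-th, by the identity if $\pi$ is even and by $*$ if $\pi$ is odd. This action preserves $c$.

We define a connected semisimple $\Q$-group $\mathbf G_0\subset\GL(A)^3$ which preserves $c$. In cases (a) and (b) it consists of the transformations
\begin{equation}\label{action}
(x_1,x_2,x_3)\mapsto(g_2x_1g_3^{-1},\ g_3x_2g_1^{-1},\ g_1x_3g_2^{-1}),
\end{equation}
where the $g_j$ have determinant, or reduced norm, equal to one. In case (c) it consists of the triples in $\SO(A)^3$ which preserve $c$. By the principle of triality this last group is ${\rm Spin}(8)$, and each of the three projections to $\SO(A)$ is a double covering (see~\cite[\S35]{KMRT}). In all cases $S_3$ normalizes $\mathbf G_0$. In~\eqref{action} it permutes the $g_j$, and an odd permutation also replaces $g_j$ by $(g_j^*)^{-1}$.

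Now fix an irreducible cubic polynomial over $\Q$ with roots $\alpha_1\in\R$ and $\alpha_2=\bar\alpha_3\notin\R$. Put $L=\Q(\alpha_1)$ and $K=\Q(\alpha_1,\alpha_2,\alpha_3)$. The Galois group of $K$ is $S_3$, and complex conjugation is the transposition $(23)$. Let $S_3$ act on both factors of $A^3\otimes K$, and put
$$
V=(A^3\otimes K)^{S_3}.
$$
By Galois descent $V\otimes_\Q K=A^3\otimes K$, and there is a semisimple $\Q$-group $\mathbf G\subset\GL(V)$ which equals $\mathbf G_0$ over $K$. For the rational structure given by $V$, the Galois group permutes the three summands of $A^3\otimes K$ transitively. Moreover, $V$ is a vector space over $L$: an element $\ell\in L$ acts on the $j$-th summand by its conjugate $\ell_j\in\Q(\alpha_j)$. This action commutes with $\mathbf G$.

Let $x\mapsto x^\dagger$ be the conjugate-linear extension of $*$ to $A_\C=A\otimes\C$. The space $V\otimes\R\subset A_\C^3$ is the fixed set of $(x_1,x_2,x_3)\mapsto(x_1^\dagger,x_3^\dagger,x_2^\dagger)$. It consists of the triples $(y,w,w^\dagger)$ with $y^\dagger=y$, so that
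$$
V\otimes\R=U\oplus W,\qquad U=\{y\in A_\C:\ y^\dagger=y\},\qquad W=A_\C.
$$
We define
\begin{equation}\label{hdef}
h_y(w,w')=c(y,w,w'^\dagger).
\end{equation}
By the symmetries of $c$, this is a Hermitian form on $W$ which depends linearly on $y\in U$. Let $\Omega$ be the set of $y$ for which it is positive definite, and let $G$ be the identity component of $\mathbf G(\R)$. Then $G\subset\GL(U)\times\GL_\C(W)$ preserves $h$ and $\Omega$.

In cases (a) and (b) the algebra $A_\C$ is a matrix algebra and $\dagger$ is the adjoint, with $m=2$ in case (b). Up to a positive factor, $h_y(w,w)={\rm tr}(w^\dagger yw)$. So $\Omega$ is the cone of positive definite Hermitian matrices, and $G$ is the image of $\SL(m,\C)\times\SU(m)$ acting by
$$
(y,w)\mapsto\big(g_2\,y\,g_2^\dagger,\ (g_2^\dagger)^{-1}w\,g_1^{-1}\big).
$$
In case (c) we have $y=a+iu$, where $a\in\R$ and $u$ is an imaginary real octonion. Left multiplication by $u$ is skew-symmetric with square $-|u|^2$, so the eigenvalues of $h_y$ are $a\pm|u|$. Thus $\Omega=\{a>|u|\}$ is the Lorentz cone in $\R^8$. The norm of $A_\C$ restricts to $a^2-|u|^2$ on $U$, and $G$ is a finite covering of $\SO_0(1,7)$.

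In every case $\Omega=S\times\R^+$, where $S=\{\varphi=1\}$, and $G$ acts transitively on $S$ with compact stabilizers. The symmetric space $S$ is respectively
\begin{equation}\label{spaces}
\SL(m,\C)/\SU(m),\qquad \mathbb H^3,\qquad \mathbb H^7,
\end{equation}
where $\mathbb H^d$ denotes real hyperbolic space.

\begin{lemma}\label{cocompact}
For every lattice $\Lambda\subset V$, the group $G_\Lambda=\{g\in G:\ g\Lambda=\Lambda\}$ is discrete and cocompact in $G$.
\end{lemma}

\begin{proof}
An arithmetic subgroup of a semisimple $\Q$-group is cocompact if the group contains no nontrivial $\Q$-split torus~\cite{BHC}. Suppose that $\mathbf G$ contains one. Then its Lie algebra has a rational element $Z\neq0$ which is diagonalizable on $V$ with rational eigenvalues. The eigenspaces of $Z$ in $V\otimes K$ are stable under the Galois group, and $Z$ preserves the three summands. Hence $Z$ has the same eigenvalues on each summand, and in particular on $U$ and on $W$. Let $p\neq0$ be one of largest absolute value. By Lemma~\ref{half}, $-2p$ is also an eigenvalue, which is a contradiction.
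\end{proof}

Choose a lattice $\Lambda\subset V$ which is stable under the ring of integers $\mathcal O_L$. By Selberg's lemma $G_\Lambda$ has torsion-free subgroups of finite index. By Dirichlet's theorem there is a unit $\varepsilon\in\mathcal O_L$ with $\varepsilon_1>1$. Its norm is positive, so
\begin{equation}\label{unit}
\varepsilon_1|\varepsilon_2|^2=1.
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma$ be a torsion-free subgroup of finite index of $G_\Lambda$, and let $M=\Gamma\backslash S$, with $S$ as in~\eqref{spaces}. Then $M$ is a closed manifold, and
$$
X=\big((U+i\Omega)\times W\big)\big/\big(\Lambda\rtimes(\Gamma\times\langle\varepsilon\rangle)\big)
$$
is a compact complex manifold of dimension $2k$. It is a $T^{3k}$-bundle with a section over $M\times S^1$, and it carries an SKT structure which is part of a generalized K\"ahler structure.
\end{theorem}

\begin{proof}
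The group $\Pi=\Gamma\times\langle\varepsilon\rangle$ preserves $\Lambda$ and $\Omega$. Since $\Gamma$ is discrete and torsion-free, it acts freely and properly discontinuously on $S$. By Lemma~\ref{cocompact} the quotient is compact. The unit acts on $\Omega=S\times\R^+$ by the dilation $\varepsilon_1$. So $X$ is a tube quotient with base $M\times S^1$.

The forms~\eqref{hdef} satisfy~\eqref{equiv} for $\gamma\in\Gamma$. They also satisfy it for $\varepsilon$, because by~\eqref{unit}
$$
h_{\varepsilon_1y}(\varepsilon_2w,\varepsilon_2w)=\varepsilon_1|\varepsilon_2|^2\,h_y(w,w)=h_y(w,w).
$$
The result follows from Proposition~\ref{criterion}.
\end{proof}

\subsection{Examples}

\begin{example}\label{weeks}
In case (b) we have $(g^*)^{-1}=g$ for elements of reduced norm one, so $S_3$ just permutes the $g_j$ in~\eqref{action}. Hence the norm one group of the quaternion algebra $A\otimes L$ maps to $\mathbf G(\Q)\cap G$, with kernel $\pm1$. It acts on $\mathbb H^3$ through the complex place of $L$. The norm one group of any order preserves a lattice in $V$, which can be taken $\mathcal O_L$-stable. So $M$ can be any hyperbolic $3$-manifold whose group is derived from $A\otimes L$, in the sense of~\cite{MR}.

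The Weeks manifold is arithmetic. Its invariant trace field $L$ is generated by a root of $x^3-x+1$, and its quaternion algebra ramifies exactly at the real place and at the prime of norm $5$ (see~\cite{MR}). Its first homology group is $(\Z/5)^2$. So its fundamental group is generated by squares, and it is derived from this algebra. In $L$ the prime $5$ is the product of two primes of degrees one and two. Thus the algebra is $A\otimes L$, where $A$ is the quaternion algebra over $\Q$ ramified at $5$ and $\infty$. We obtain an SKT structure on a $T^{12}$-bundle over the product of the Weeks manifold and a circle.
\end{example}

\begin{example}
In case (c) the group $\Gamma$ is a lattice of trialitarian type. We obtain SKT manifolds of complex dimension $16$, which are $T^{24}$-bundles over the product of a closed hyperbolic $7$-manifold and a circle.
\end{example}

\begin{remark}
For $A=\Q$ and trivial $\Gamma$ the same formulas give an Inoue surface $S_M$ with the Tricerri metric.
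\end{remark}

\section{SKT tube quotients over symmetric cones}\label{sec:class}

Let $\Omega\subset U$ be an irreducible symmetric cone of rank at least two, and let $\frg\subset\mathfrak{sl}(U)$ be the Lie algebra of its automorphisms of determinant one. By the classification of such cones~\cite{FK}, either $\Omega$ is a cone of complex Hermitian matrices, or $\frg_\C$ is simple and $(\frg_\C,U_\C)$ is one of
\begin{equation}\label{list}
(\mathfrak{sl}_m,{\rm Sym}^2\C^m),\quad(\mathfrak{sl}_{2m},\Lambda^2\C^{2m}),\quad(\mathfrak{so}_k,\C^k)\ (k\geq5),\quad(\mathfrak e_6,\C^{27}).
\end{equation}

We say that a tube quotient is \emph{of product type} if $\Pi=\Gamma\times\langle a\rangle$, where $\Gamma$ acts on $U$ as a cocompact lattice in the connected group with Lie algebra $\frg$, and $a$ acts on $U$ as a scalar $\lambda>1$. Its base is then $M\times S^1$, with $M$ locally symmetric. We assume nothing about the dimension of $W$ or the action of $\Pi$ on it, and $\Gamma$ need not be arithmetic.

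\begin{theorem}\label{class}
Let $\Omega$ be an irreducible symmetric cone of rank at least two. There is a tube quotient of product type over $\Omega$ which admits an SKT metric if and only if $\Omega$ is a cone of positive definite complex Hermitian matrices or the Lorentz cone in $\R^8$.
\end{theorem}

\begin{proof}
The existence is Theorem~\ref{main}. Conversely, suppose that we have an SKT tube quotient of product type, and that $(\frg_\C,U_\C)$ is in the list~\eqref{list}. We must show that it is $(\mathfrak{so}_8,\C^8)$. Let $h$ be given by Proposition~\ref{criterion}, and write
$$
\Lambda\otimes\C=U_\C\oplus W\oplus\overline W.
$$

Since $\lambda$ is an eigenvalue of an automorphism of $\Lambda$, it is an algebraic unit. So there is an automorphism $\sigma$ of the field $\C$ with $|\sigma(\lambda)|<1$. It acts on $\Lambda\otimes\C$ and commutes with $\Pi$. By the Borel density theorem $U_\C$ is an irreducible $\Gamma$-module. Hence $\sigma(U_\C)$ is an irreducible $\Gamma$-module on which $a$ acts by $\sigma(\lambda)\neq\lambda$. Its projection to $U_\C$ is zero, so it projects injectively to $W$ or to $\overline W$. Composing $\sigma$ with complex conjugation if necessary, we may assume that it projects isomorphically onto a subspace $W'\subset W$. From now on we restrict $h$ to $W'$. Applying~\eqref{equiv} to $a$ at $y=0$, we get $h_0=0$. So $h$ is linear.

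Let $\frh$ be the Lie algebra of the real Zariski closure of $\Gamma$ in $\GL(\Lambda\otimes\R)$. It preserves $U$, $W$, the complex structure of $W$, the subspace $W'$ and $h$. Its image in $\mathfrak{gl}(U)$ is $\frg$. Since $\Gamma$ consists of integer matrices, $\frh_\C$ is stable under $\sigma$. Choose a basis of $U_\C$ in which $\frg_\C$ is spanned by rational matrices. In the corresponding basis of $W'$, the image $\frg'$ of $\frh_\C$ in $\mathfrak{gl}(W')$ is spanned by the same matrices. Thus
\begin{equation}\label{same}
(\frg',W')\cong(\frg_\C,U_\C)
\end{equation}
as linear Lie algebras.

Let $\mathfrak n\subset\frh$ be the kernel of the action on $U$. The image of $\mathfrak n_\C$ in the simple algebra $\frg'$ is an ideal. Suppose that it is all of $\frg'$. Then $\mathfrak n$ acts irreducibly on $W'$ and preserves every form $h_y$. By Schur's lemma these forms are all proportional. So $\{y:h_y=0\}$ is a $\Gamma$-invariant hyperplane of $U$, which is impossible.

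Therefore $\mathfrak n$ acts trivially on $W'$, and $W'$ is a representation of $\frg$ for which $h$ is invariant. By~\eqref{same}, it is obtained from $U_\C$ by an automorphism of $\frg_\C$. For every pair in~\eqref{list} other than $(\mathfrak{so}_8,\C^8)$, the symmetries of the Dynkin diagram carry $U_\C$ to itself or to its dual. In those cases take a nonzero $Z\in\frg$ which is diagonalizable over $\R$. The largest absolute value of its eigenvalues is the same on $U$ and on $W'$. This contradicts Lemma~\ref{half}.
\end{proof}

The Lorentz cone in $\R^4$ is the cone of Hermitian $2\times2$ matrices. So we get the following

\begin{corollary}
Let $d\geq2$. There is an SKT tube quotient of product type over the Lorentz cone in $\R^{d+1}$ if and only if $d=3$ or $d=7$.
\end{corollary}

\section{Fundamental groups of SKT manifolds}\label{sec:groups}

We first recall three facts. Here $Y$ is a compact complex manifold, and $f\colon Y\to M$ is a continuous map to a compact irreducible locally symmetric space of non-compact type.
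\begin{enumerate}
\item[(R1)] If $Y$ is astheno-K\"ahler and $M$ is real hyperbolic, then $f$ is homotopic to a map of rank at most two. In particular, it is zero on real homology of degree at least three.
\item[(R2)] If $Y$ is K\"ahler and $M$ is not locally Hermitian symmetric, then $f$ is not surjective on real homology~\cite{CT}.
\item[(R3)] Let $Y$ be K\"ahler, and let $\rho$ be a Zariski dense representation of $\pi_1(Y)$ in a real semisimple group with Lie algebra $\frg$. If $H^1(\pi_1(Y),\frg)=0$, then the group has a compact Cartan subgroup~\cite[\S4]{Si}.
\end{enumerate}
For K\"ahler manifolds (R1) is Sampson's theorem~\cite{Sa}. In the astheno-K\"ahler case $f$ is homotopic to a map onto a closed geodesic or to a Hermitian harmonic map, and the same Bochner formula applies~\cite{JY}.

\begin{corollary}\label{nonrigid}
Each of {\rm (R1)}, {\rm (R2)} and {\rm (R3)} fails for compact SKT manifolds, and for compact generalized K\"ahler manifolds, in every complex dimension $n\geq8$. In cases {\rm (b)} and {\rm (c)}, the manifold $X$ of Theorem~\ref{main} is not homotopy equivalent to any compact astheno-K\"ahler manifold.
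\end{corollary}

\begin{proof}
The projection $X\to M$ has a section, so it is surjective on homology. This proves the assertions about (R1), (R2) and the homotopy type.

Let $\frg$ be the Lie algebra of the isometry group of $S$, and let $\rho$ be the representation of $\pi_1(X)=\Lambda\rtimes(\Gamma\times\Z)$ given by the action of $\Gamma$ on $S$. Its image is a lattice, so it is Zariski dense. The unit $\varepsilon$ acts trivially on $\frg$, and $\varepsilon-1$ is invertible on $V$. So there is no nonzero equivariant homomorphism $\Lambda\to\frg$. Hence
$$
H^1(\pi_1(X),\frg)=H^1(\Gamma\times\Z,\frg)=H^1(\Gamma,\frg)\oplus\frg^\Gamma .
$$
This vanishes by Weil's rigidity theorem~\cite{We} and Zariski density. But neither ${\rm PSL}(m,\C)$ nor $\SO_0(1,7)$ has a compact Cartan subgroup.

In case (b) the dimension of $X$ is $8$. For $n>8$ we take $X\times\C P^{n-8}$.
\end{proof}

In degree three, where (R1) begins, no restriction of this kind remains.

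\begin{corollary}
Let $P$ be a connected CW complex and let $\xi\in H_3(P,\Z)$. There are a compact generalized K\"ahler manifold $X$ of complex dimension $8$ and a map $f\colon X\to P$ such that $\xi\in f_*H_3(X,\Z)$.
\end{corollary}

\begin{proof}
The class $\xi$ is represented by a map from a closed connected oriented $3$-manifold $N$. By~\cite{LS}, every closed oriented hyperbolic $3$-manifold has a finite covering which maps to $N$ with degree one. So we can choose $\Gamma$ in case (b) of Theorem~\ref{main} such that $M$ maps to $N$ with degree one. Then we compose with the retraction $X\to M$.
\end{proof}

Next we remove the lattice $\Lambda$ from the fundamental group.

\begin{theorem}\label{product}
There are infinitely many closed hyperbolic $3$-manifolds $N$ such that $\pi_1(N)\times\Z$ is the fundamental group of a compact SKT manifold $Y$ of complex dimension $8$. Moreover, the induced map $H_3(Y,\Q)\to H_3(N,\Q)$ is surjective.
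\end{theorem}

\begin{proof}
Let $A$ be the algebra of rational Hamilton quaternions, and let $\iota\in G$ be the image of a pure quaternion of norm one in $A$. It is an involution, and it acts on $\mathbb H^3$ as a half-turn. Choose $\Lambda$ stable under $\mathcal O_L$ and $\iota$. The group $G_\Lambda$ is residually finite. So it has torsion-free normal subgroups $\Gamma_1$ of finite index for which $M_1=\Gamma_1\backslash\mathbb H^3$ has arbitrarily large injectivity radius. Put $\Gamma=\Gamma_1\langle\iota\rangle$, and let $N$ be the closed oriented $3$-manifold underlying $M_1/\iota$.

We first show that $N$ is hyperbolic, by the smoothing method of~\cite{GT}. The nontrivial elements of finite order in $\Gamma$ are half-turns. The product of two distinct ones is a nontrivial element of $\Gamma_1$, and its translation length is twice the distance between their axes. Hence the singular geodesics of $N$ have disjoint embedded tubes of any fixed radius $R$, once the injectivity radius of $M_1$ is large. On these tubes the metric is
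$$
dr^2+u(r)^2d\vartheta^2+\cosh^2\!r\,ds^2,\qquad u(r)=\tfrac12\sinh r,
$$
where $\vartheta$ has period $2\pi$. For $R$ large we can change $u$ on $[0,R]$, keeping it fixed near $R$, so that $u=\sinh r$ near $0$ and $u',u''>0$ for $r>0$. The new metric is smooth. The eigenvalues of its curvature operator are $-u''/u$, $-1$ and $-(u'/u)\tanh r$, which are negative. So $N$ is hyperbolic, by the geometrization theorem~\cite{MT}. The curvature bounds do not depend on $\Gamma_1$, while the volume tends to infinity. Hence the simplicial volume of $N$ tends to infinity, and infinitely many $N$ occur.

Let $X_1$ be the SKT manifold given by Theorem~\ref{main} for $\Gamma_1$. The involution $\iota$ acts on it as a holomorphic isometry, and
$$
X_1/\iota=\mathcal D/\big(\Lambda\rtimes(\Gamma\times\Z)\big).
$$
The fundamental group of the quotient of a simply connected manifold by a properly discontinuous group is the group modulo the subgroup generated by the elements with fixed points~\cite{Ar}. Thus $\pi_1(N)=\Gamma/\Gamma'$, where $\Gamma'$ is generated by the half-turns.

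Let $H$ be the subgroup of $\Lambda\rtimes(\Gamma\times\Z)$ generated by the elements with a fixed point in $\mathcal D$. The linear part of such an element fixes a point of $\Omega$, so it lies in $\Gamma'$. Conversely, each half-turn fixes a point $(iy,0)$. Hence $H=\Lambda'\rtimes\Gamma'$, where $\Lambda'=H\cap\Lambda$. Since $H$ is normal, $\Lambda'$ is $\Gamma$-invariant and contains $(\iota-1)\Lambda$. Its real span contains $(\iota-1)U\neq0$, so by irreducibility it contains $U$. This span is a rational subspace, and the Galois group permutes the three summands transitively. So the span is $V\otimes\R$, and $\Lambda/\Lambda'$ is finite. We conclude that
$$
\pi_1(X_1/\iota)=(\Lambda/\Lambda')\rtimes(\pi_1(N)\times\Z).
$$

A compact complex orbifold with an SKT metric has an SKT resolution~\cite{FT}, and resolving quotient singularities does not change the fundamental group~\cite[Theorem 7.8]{Ko}. Let $Y$ be the finite covering of such a resolution of $X_1/\iota$ which corresponds to the subgroup $\pi_1(N)\times\Z$.

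Finally, the map $X_1/\iota\to N$ has a section, so it is injective on rational cohomology. The map $Y\to X_1/\iota$ has nonzero degree, and its target is an oriented rational homology manifold. So it is also injective on rational cohomology.
\end{proof}

\begin{remark}
These results do not characterize the fundamental groups of compact SKT manifolds. Every finitely presented group is the fundamental group of a compact complex threefold~\cite{Ta}, and we do not know whether every such group occurs for SKT manifolds of large dimension. All our examples have $b_1>0$. It remains open whether (R1) holds for SKT manifolds of dimension $4\leq n\leq7$, or for those with $b_1=0$.
\end{remark}

\section{Evolution under the pluriclosed flow}

The pluriclosed flow of Streets and Tian~\cite{ST} is the evolution equation
\begin{equation}\label{flow}
\partial_tF=i\partial\db\log\det g-i(\partial\bar\theta-\db\theta),\qquad
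\theta_j=g^{p\bar q}(\partial_jg_{p\bar q}-\partial_pg_{j\bar q}).
\end{equation}
On SKT Oeljeklaus--Toma manifolds its rescaled invariant solutions collapse to flat tori~\cite{FV} (see also~\cite{SW}). On our examples the flow recovers the locally symmetric space $M$.

\begin{proposition}
Let $X$ be as in Theorem~\ref{main}, with the forms~\eqref{forms}. Then
$$
F(t)=(1+3t)F_\Omega+F_W,\qquad t\geq0,
$$
solves~\eqref{flow}. As $t\to\infty$, the manifolds $(X,g(t)/t)$ converge in the Gromov--Hausdorff sense to the Riemannian product of the locally symmetric space $M$ and a circle.
\end{proposition}

\begin{proof}
The function $\det h_y$ is $G$-invariant and homogeneous of degree $k$, so it is a constant multiple of $\varphi^{-1}$. In the same way, the determinant of the Hessian of $\log\varphi$ is a constant multiple of $\varphi^2$. Hence, for the metric $bF_\Omega+F_W$ with $b>0$ constant, $\det g$ is a constant multiple of $\varphi$. Since $F_\Omega$ is closed,
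$$
\theta=\partial\log\det h=-\partial\log\varphi .
$$
So the right-hand side of~\eqref{flow} equals $3F_\Omega$, which proves the first assertion.

For the metric $g(t)/t$, the projection $X\to M\times S^1$ is a Riemannian submersion. The metric on the base is $3+1/t$ times a fixed multiple of the Hessian of $\log\varphi$. This Hessian is the product of an invariant metric on $S$ and an invariant metric on $\R^+$.

It remains to show that the diameters of the fibres tend to zero. A rational linear form on $V$ which vanishes on $W$ vanishes on two of the three summands, and so on all of them by Galois conjugation. Thus $W$ has dense image in the torus $(U\oplus W)/\Lambda$. For every $\delta>0$, some bounded ball of $W$ is then $\delta$-dense in the torus. In the metric $g(t)/t$ the diameter of this ball tends to zero, while the metric on $U$ stays bounded. These estimates are uniform over a compact subset of $\Omega$ which covers the base, and the result follows.
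\end{proof}

\end{document}
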